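# A short proof of the dynamical Borel–Cantelli lemma for recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hussain, Li, Simmons and Wang proved a zero–full law for quantitative recurrence in conformal expanding systems with an exponentially mixing Ahlfors regular measure. We give a short, self-contained proof under weaker hypotheses. One estimate yields both the convergence case and the second moment bound. Full measure then follows directly from the Cauchy–Schwarz inequality, with no covering lemma, density theorem, ergodicity or zero–one law. The same proof gives full measure for arbitrary Lipschitz twists, which Kleinbock and Zheng left open.

## 1. Introduction

Let $(X,d)$ be a compact metric space, $\mu$ a Borel probability measure and $T:X\to X$ a Borel map. For $\psi:\mathbb N\to(0,\infty)$ put
$$A_n=\{x\in X: d(T^nx,x)<\psi(n)\},\qquad R(\psi)=\limsup_{n\to\infty}A_n .$$
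Balls are open balls of $X$. The constants implied by $\lesssim$ and $\asymp$ depend only on the system, and never on $\psi$.

### The theorem

In [HLSW], $X\subset\mathbb R^d$ and $\mu$ is $T$-invariant. There are countably many disjoint relatively open sets $X_i$, of total measure $1$, on each of which $T$ is $C^1$ and expanding. Let $\mathcal F_m$ be the family of nonempty cylinders
$$J=X_{i_0}\cap T^{-1}X_{i_1}\cap\dots\cap T^{-(m-1)}X_{i_{m-1}},$$
and put $K_J=\inf_{x\in J}\|D_xT^m\|$. The hypotheses, with constants $\delta, C>0$ and $0<\gamma<1$, are as follows.

* **I.** $\mu(B(x,r))\asymp r^\delta$ for $x\in X$ and $0<r\le1$. (The threshold $1$ is immaterial.)
* **II.** $|\mu(B\cap T^{-n}F)-\mu(B)\mu(F)|\le C\gamma^n\mu(F)$ for balls $B$ and measurable sets $F$.
* **III.** Bounded distortion: $d(T^mx,T^my)\asymp\|D_xT^m\|\,d(x,y)$ for $x,y\in J\in\mathcal F_m$.
* **IV.** $\sum_{J\in\mathcal F_m}K_J^{-\delta}\le C$ for all $m$.
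* **V.** $B(T^mx,C^{-1}K_Jr)\subset T^mB(x,r)\subset B(T^mx,CK_Jr)$ whenever $B(x,r)\subset J\in\mathcal F_m$.

**Theorem 1** ([HLSW, Theorem 1.3]). *Under I–V, for every $\psi:\mathbb N\to(0,\infty)$,*
$$\mu(R(\psi))=\begin{cases}0&\text{if }\sum_n\psi(n)^\delta<\infty,\\ 1&\text{if }\sum_n\psi(n)^\delta=\infty.\end{cases}\tag{$*$}$$

*The form of Condition III.* We have stated Condition III of [HLSW] as it is recorded in [KZ, Remark 1.2]. The 2020 arXiv text of [HLSW] displays only $\|D_xT^m\|\asymp\|D_yT^m\|$, but it uses the two-point form above, in the first display of the proof of its Lemma 2.8. When the cylinders are intervals, the two forms are equivalent by the mean value theorem. For arbitrary open sets $X_i$ the comparison of derivatives alone is not enough: the appendix shows that the theorem would then be false.

### Previous work

Quantitative recurrence goes back to Boshernitzan [B]. The law $(*)$ was proved for homogeneous self-similar sets by Chang, Wu and Wu [CWW], for self-conformal sets by Baker and Farmer [BF], and for certain integer matrix actions by Kirsebom, Kunde and Persson [KKP].

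Kleinbock and Zheng [KZ] extended Theorem 1 to metric spaces and summable mixing rates. They keep bounded distortion and conformality, and they follow the plan of [HLSW]. Later results, such as [HL, LLSV, PS], concern other classes of maps or need further assumptions on multiple mixing and short returns; see the survey [HLV]. The proofs in [HLSW] and [KZ] are the only ones I know that cover Theorem 1 in full.

### What is new

We use only the following three hypotheses.

* **(A)** $\mu(B(x,r))\asymp r^\delta$ for $x\in X$ and $0<r\le1$. The upper bound then holds for all $r>0$.
* **(M)** There is a summable sequence $a_n\ge0$ such that, for all balls $B,B'$ and all $n\ge1$,
$$|\mu(B\cap T^{-n}B')-\mu(B)\mu(B')|\le a_n\,\mu(B').$$
* **(E)** There is $m_0$ such that, for each $m\ge m_0$, almost all of $X$ is covered by countably many Borel sets $J$, with numbers $0<\lambda_J\le\frac12$ satisfying
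$$\sum_J\lambda_J^\delta\lesssim1,\qquad d(x,y)\le\lambda_J\,d(T^mx,T^my)\quad(x,y\in J).$$

**Theorem 2.** *Under (A), (M) and (E), the law $(*)$ holds for every $\psi$.*

Section 2 proves Theorem 2, and the few lines of Section 3 deduce Theorem 1. These two sections are the whole proof. They use only Fubini's theorem, inner regularity, Cauchy–Schwarz and the first Borel–Cantelli lemma. There are three simplifications.

1. **Full measure comes in one step.** The earlier proofs first obtain positive measure. They then introduce an auxiliary set, prove that it is invariant, apply ergodicity, and rescale $\psi$ by a slowly growing function. We omit all of this. If a compact set $G$ avoids the sets $A_n$, mixing forces them to put mass in an arbitrarily thin shell around $G$. The second moment bound forbids this unless $\mu(G)=0$.
2. **One lemma gives both moments.** Seen through an inverse branch of $T^m$, the double event $A_m\cap A_n$ is a single return to a Lipschitz moving target. So the estimate for $\mu(A_n)$ also bounds $\mu(A_m\cap A_n)$. This replaces the two-case analysis of [HLSW, Proposition 2.9], and it needs neither conformality nor an upper distortion bound.
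3. **One Fubini identity replaces all covering and counting arguments.**

Two ideas are retained from [HLSW]: freezing the moving target on a small ball, and localising $A_m$ in a cylinder. The second moment method is classical. A principle related to the first item, that global quasi-independence together with equidistribution on balls gives full measure, appears in [BHV]. No result of these papers is used in the proof.

## 2. Proof of Theorem 2

Write $p_n=\psi(n)^\delta$ and $F^t=\{z\in X:d(z,F)<t\}$. For a finite Borel measure $\nu$, a Borel set $F$ and $0<t\le1$, Fubini's theorem and (A) give
$$\int_{X}\nu\big(F\cap B(z,t)\big)\,d\mu(z)=\int_F\mu(B(y,t))\,d\nu(y)\asymp t^\delta\,\nu(F).\tag{1}$$
The integrand on the left vanishes outside $F^t$.

### Step 1. One return

**Lemma 3.** *Let $r>0$, $0<s\le1$ and $k\ge1$. Let $Y\subset X$ be closed, of diameter at most $r$, and let $g:Y\to X$ be $1$-Lipschitz. Then $F=\{y\in Y:d(T^ky,g(y))<s\}$ satisfies*
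$$\mu(F)\lesssim r^\delta s^\delta+a_k(r^\delta+s^\delta).$$

*Proof.* Put $t=\min(r,s)$. If a ball $B$ of radius $t$ contains a point $y_0\in F$, then $F\cap B\subset B\cap T^{-k}B(g(y_0),3s)$. By (M) and (A), $\mu(F\cap B)\lesssim(t^\delta+a_k)s^\delta$. The set $F^t$ lies in a ball of radius $2r$, so (1) with $\nu=\mu$ gives
$$\mu(F)\lesssim t^{-\delta}r^\delta(t^\delta+a_k)s^\delta=r^\delta s^\delta+a_k\max(r,s)^\delta.\qquad\square$$

Taking $Y=X$ and $g=\mathrm{id}$, we get
$$\mu(A_n)\lesssim p_n+a_n\qquad\text{if }\psi(n)\le1.\tag{2}$$
The convergence case of $(*)$ now follows from the first Borel–Cantelli lemma.

### Step 2. Two returns

We show that, if $\psi\le1$ and $m_0\le m<n$, then
$$\mu(A_m\cap A_n)\lesssim p_mp_n+a_{n-m}(p_m+p_n).\tag{3}$$

Fix one of the sets $J$ given by (E) for this $m$. First, for every Borel set $F$,
$$\nu(F):=\mu(J\cap T^{-m}F)\lesssim\lambda_J^\delta\,\mu(F).\tag{4}$$
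Indeed, $J\cap T^{-m}B(z,t)$ has diameter at most $2\lambda_Jt$, so $\nu(B(z,t))\lesssim\lambda_J^\delta t^\delta$. Hence (1) gives $\nu(F)\lesssim\lambda_J^\delta\mu(F^t)$. Letting $t\to0$ proves (4) for closed $F$, and inner regularity of $\nu$ gives the general case.

Let $Y$ be the closure of $T^m(J\cap A_m)$. For $x,x'\in J\cap A_m$,
$$d(T^mx,T^mx')\le2\psi(m)+d(x,x')\le2\psi(m)+\tfrac12\,d(T^mx,T^mx'),$$
so $Y$ has diameter at most $4\psi(m)$. By (E), the inverse branch $T^mx\mapsto x$, for $x\in J\cap A_m$, is well defined and extends by continuity to a $1$-Lipschitz map $g:Y\to X$.

If $x\in J\cap A_m\cap A_n$, then $T^mx$ lies in
$$F=\{y\in Y:d(T^{n-m}y,g(y))<\psi(n)\}.$$
So (4) and Lemma 3 give
$$\mu(J\cap A_m\cap A_n)\lesssim\lambda_J^\delta\big(p_mp_n+a_{n-m}(p_m+p_n)\big).$$
Summing over $J$ proves (3).

### Step 3. Full measure

Suppose that $\sum p_n=\infty$. Let $n_0\ge m_0$, and let $G$ be a compact set disjoint from $\bigcup_{n\ge n_0}A_n$. By inner regularity, it suffices to prove that every such $G$ is null.

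Fix $0<\varepsilon\le1$ and replace $\psi$ by $\min(\psi,\varepsilon)$. The series still diverges, and the sets $A_n$ only shrink, so they still avoid $G$. Put
$$Z_N=\sum_{n=n_0}^N\mathbf 1_{A_n},\qquad S_N=\sum_{n=n_0}^Np_n .$$
By (2), (3) and the summability of $(a_n)$,
$$\int Z_N^2\,d\mu\lesssim S_N^2+S_N+1.\tag{5}$$

Let $z\in G$, $t=\psi(n)/2$ and $B=B(z,t)$. Then $B\cap T^{-n}B\subset A_n\cap G^\varepsilon$, so (M) gives
$$\mu(B)^2\le\mu(A_n\cap G^\varepsilon\cap B)+a_n\,\mu(B).$$
Integrate over $z\in G$, apply (A) and (1), and divide by $t^\delta$:
$$p_n\,\mu(G)\lesssim\mu(A_n\cap G^\varepsilon)+a_n .$$
Now sum over $n_0\le n\le N$. Since $Z_N$ vanishes on $G$, Cauchy–Schwarz and (5) give
$$S_N\,\mu(G)\lesssim1+\int_{G^\varepsilon\setminus G}Z_N\,d\mu\lesssim1+\mu(G^\varepsilon\setminus G)^{1/2}\,(S_N+1).$$
Divide by $S_N$ and let $N\to\infty$. We obtain
$$\mu(G)\lesssim\mu(G^\varepsilon\setminus G)^{1/2},$$
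with a constant independent of $\varepsilon$. As $G$ is closed, the right side tends to $0$ with $\varepsilon$. Hence $\mu(G)=0$. $\blacksquare$

## 3. Proof of Theorem 1

Conditions I and II give (A) and (M), with $a_n=C\gamma^n$. Conditions III and IV give the two displayed inequalities of (E) for $J\in\mathcal F_m$, with $\lambda_J$ a fixed multiple of $K_J^{-1}$. It remains to check that $\lambda_J\le\frac12$ for large $m$.

A cylinder $J$ is open, so it contains a ball $B=B(x,r)$ for all small $r$. By V, $T^mB$ lies in a ball $B'$ with $\mu(B')\lesssim K_J^\delta\mu(B)$. Therefore
$$\mu(B)=\mu(B\cap T^{-m}B')\lesssim(\mu(B)+a_m)\,K_J^\delta\,\mu(B).$$
Dividing by $\mu(B)$ and letting $r\to0$ gives $K_J^{-\delta}\lesssim a_m$. Thus $\sup_{J\in\mathcal F_m}\lambda_J\to0$, and Theorem 2 applies. $\blacksquare$

## 4. A by-product: Lipschitz twists

Kleinbock and Zheng studied the sets
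$$R^f(\psi)=\{x:d(T^nx,f(x))<\psi(n)\text{ for infinitely many }n\}$$
for Lipschitz $f:X\to X$. In the divergence case they proved positive measure. They proved full measure when $f$ commutes with $T$, when the partition is pseudo-Markov, and for $\beta$-transformations, and they left the general case open [KZ, Theorems 1.3–1.6]. Their hypotheses include (A), (M) and (E), with $\sup_J\lambda_J\to0$ as $m\to\infty$. So the following theorem settles that case.

**Theorem 4.** *Let $f:X\to X$ be $\Lambda$-Lipschitz, with $\Lambda\ge1$. Assume (A), (M) and (E), with all $\lambda_J\le1/(2\Lambda)$. Then $(*)$ holds with $R^f(\psi)$ in place of $R(\psi)$.*

*Proof.* Repeat Section 2 with $A_n=\{x:d(T^nx,f(x))<\psi(n)\}$, letting constants depend on $\Lambda$. Each step needs one change.

1. Lemma 3 holds for $\Lambda$-Lipschitz $g$, on replacing $3s$ by $(1+2\Lambda)s$ in its proof. Taking $g=f$ gives (2).
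2. On $J$ we have $d(f(x),f(x'))\le\frac12d(T^mx,T^mx')$. So $Y$ again has diameter at most $4\psi(m)$. Applying Lemma 3 to $f\circ g$ gives (3).
3. Take $t=\psi(n)/(1+\Lambda)$, $B=B(z,t)$ and $B'=B(f(z),t)$. Then $B\cap T^{-n}B'\subset A_n\cap G^\varepsilon$, so $\mu(B)\mu(B')\le\mu(A_n\cap G^\varepsilon\cap B)+a_n\mu(B')$. The rest is unchanged. $\blacksquare$

## Appendix. Condition III cannot be read as a condition on derivatives only

Nothing above depends on this appendix. It justifies the form of Condition III used in [HLSW], in [KZ] and here. It also shows that (E) cannot simply be dropped from Theorem 2.

**Proposition 5.** *Let $X$ be the middle-third Cantor set, $\mu$ its natural measure and $\delta=\log2/\log3$. There are a $\mu$-preserving Borel map $T$, disjoint open sets $X_0,X_1\subset X$ of total measure $1$, and a function $\psi$ such that:*

* *on each $X_i$, the map $T$ is injective and locally of the form $x\mapsto3x+c$, so $D_xT^m=3^m$ on every cylinder;*
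* *Conditions I, II, IV and V hold;*
* *$\sum\psi(n)^\delta=\infty$, but $\mu(R(\psi))=0$.*

Identify $(X,\mu)$ with $\{0,1\}^{\mathbb N}$ with independent uniform digits. Write $\sigma$ for the shift, $\omega|k$ for the first $k$ digits of $\omega$, and $[w]$ for the set of sequences beginning with the word $w$. Note that $|x-y|<3^{-k}$ implies $x|k=y|k$. We regard a function of words of length $L$ also as a function on $X$, through $\omega|L$.

Let $\Phi$ map $X$ to binary words of a fixed, possibly infinite, length. Call $\Phi$ *balanced* if, for every $k$ up to that length, $\Phi(\omega)|k$ is uniformly distributed and independent of $\sigma^{3k}\omega$.

**Lemma 6.** *Given $\varepsilon>0$ and $W,n_0\in\mathbb N$, there are a balanced permutation $\Phi$ of some $\{0,1\}^L$, a finite set $I$ of integers greater than $n_0$, and integers $1\le k_n\le L$ for $n\in I$, such that*
$$\sum_{n\in I}2^{-k_n}=W,\qquad\mu\{\omega:\Phi(\sigma^n\omega)|k_n=\Phi(\omega)|k_n\text{ for some }n\in I\}\le\varepsilon .$$

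*Proof.* Choose $h\ge1$ with $2^{-h}\le\varepsilon/2$. Choose a negative power $\eta$ of $2$ so small that $Q=W2^h/\eta$ satisfies $2Q\eta^2\le\varepsilon/2$. Fix an integer $l_0\ge\max(3h,n_0,\log_2\eta^{-1})$, and let $u=u(\omega)$ be the word formed by digits $l_0+1,\dots,l_0+h$.

We build balanced maps $\Xi_0,\dots,\Xi_Q$, of lengths $l_0,\dots,l_Q$, each a prefix of the next. At each stage, $\omega|(l_q+h)\mapsto(\Xi_q(\omega),u)$ will be a well-defined bijection. Start with $\Xi_0(\omega)=\omega|l_0$.

*The inductive step.* Put $l=l_q$, $P=l+2h$ and $N=\eta2^l$. Cut $\omega$ into windows $y_ic_i$, $i\ge0$, with $|y_i|=l+h$ and $|c_i|=h$. The words $\alpha_i=\Xi_q(y_i)$ are independent and uniform. If $\alpha_0$ occurs among $\alpha_1,\dots,\alpha_N$, first at index $i_*$, put
$$c_0'=c_{i_*}+u\ \ (\text{digitwise mod }2),\qquad c_{i_*}'=c_0 .$$
In all other cases put $c_i'=c_i$. Define
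$$\Xi_{q+1}(\omega)=\alpha_0c_0'\,y_1c_1'\cdots y_Nc_N'.$$
From this word and $u$ we recover the $y_i$, then $i_*$, then the $c_i$. So the bijection property persists.

*The map $\Xi_{q+1}$ is balanced.* Only $k>l$ needs checking. Let the $k$-th output digit lie in window $m$, so that $(m+1)P\le k+h+P\le3k$. The words $\alpha_0,y_1,\dots,y_m$ are jointly uniform and independent of the windows after $m$. Condition on these words and on those later windows. This determines $i_*$, and leaves $u,c_0,\dots,c_m$ independent and uniform.

If $i_*\le m$ or $i_*$ does not exist, then for each $u$ the tuple $(c_0',\dots,c_m')$ is a bijective image of $(c_0,\dots,c_m)$. If $i_*>m$, it equals $(c_{i_*}+u,c_1,\dots,c_m)$. In either case it is uniform, as required.

*The times.* At this step put $n=P,2P,\dots,NP$ into $I$, with $k_n=l+h$. These times exceed all earlier ones, and they contribute $\eta2^{-h}=W/Q$ to the sum.

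Outside an event of probability at most $\binom{2N}2 4^{-l}\le2\eta^2$, the word $\alpha_0$ occurs at most once among $\alpha_1,\dots,\alpha_{2N}$. In that case, agreement of $\Xi_{q+1}(\omega)$ and $\Xi_{q+1}(\sigma^{iP}\omega)$ in the first $l+h$ digits, with $1\le i\le N$, forces $\alpha_i=\alpha_0$ and $c_i+u=c_i$. Thus $u=0$.

Finally let $\Phi(\omega)=\Xi_Q(\omega)\,u$ and $L=l_Q+h$. This permutation is balanced, because $3k\ge L$ when $k>l_Q$. The event in the lemma has probability at most $2^{-h}+2Q\eta^2\le\varepsilon$. $\square$

*Proof of Proposition 5.* We use integers $t_j$ and permutations $\Phi_j$ of $\{0,1\}^{L_j}$, chosen below. Parse
$$\omega=v_1b_1v_2b_2\cdots,$$
where $v_j$ is the shortest initial word of what remains that ends in $t_j$ consecutive ones, and $|b_j|=L_j$. Put
$$\phi(\omega)=v_1\Phi_1(b_1)\,v_2\Phi_2(b_2)\cdots,\qquad s_j(\omega)=|v_1b_1\cdots b_{j-1}v_j| .$$
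If some $v_j$ does not exist, which is a null event, copy the rest of $\omega$ unchanged. Then $\phi$ is a Borel bijection whose inverse has the same form, and $s_j\circ\phi=s_j$.

Start with $t_1=1$. At stage $j$ make three choices.

* Choose an integer $D_j$ with $\mu(s_j>D_j)\le2^{-j}$.
* Take $\Phi_j$, $L_j$, $I_j$ and the $k_n$ from Lemma 6, with $\varepsilon=2^{-j}$, $W=2^{D_j}$, and $I_j$ lying beyond all earlier $I_i$.
* Choose $t_{j+1}$ with $(D_j+L_j+1)2^{-t_{j+1}}\le2^{-j}$.

Define $T=\phi\,\sigma\,\phi^{-1}$.

*Invariance and Conditions I, II.* Condition I is standard. Let $w$ be a word of length $k$. Parse it, and let $s$ be its length after deleting an incomplete final block $b_j$, if there is one. The condition $\phi(\omega)\in[w]$ prescribes $\omega|s$ and, if $s<k$, the first $k-s$ digits of $\Phi_j(\sigma^s\omega)$. Since $s+3(k-s)\le3k$, it follows that $\phi$ is balanced.

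Hence $\phi$ and $T$ preserve $\mu$, and $\mu([w]\cap T^{-n}F)=\mu([w])\mu(F)$ when $|w|=\lfloor n/3\rfloor$. Any ball lies between two unions of such sets $[w]$ that differ by at most two of them. This gives II.

*The local form of $T$.* With probability at least $1-3\cdot2^{-j}$, both $s_j(\omega)$ and $s_j(\sigma\omega)$ are at most $D_j$, and the first run of $t_{j+1}$ ones in $\omega$ starts after place $D_j+L_j+1$. Then $s_{j+1}(\omega)=s_{j+1}(\sigma\omega)+1$. So for almost every $\omega$ this equality holds for some $j$.

The equality persists for all sequences sharing the first $s_{j+1}(\omega)$ digits of $\omega$, and from that place on the two parsings coincide. Hence $\phi(\omega)$ lies in a set $[w']$ on which $T(w'y)=w''y$ for all $y$, where $w''$ is a fixed word of length $|w'|-1$. On such a set $T$ has the form $x\mapsto3x+c$.

*Conditions IV, V.* Take the maximal sets $[w']$ of this kind; they are disjoint. Delete the two endpoints of each, and let $X_0,X_1$ be the parts of what remains that lie in $[0]$ and $[1]$. These sets are open and have total measure $1$. The map $T$ is injective on each, because $\phi$ fixes the first digit.

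A ball $B(x,r)\subset X_i$ contains no deleted endpoint. So it lies strictly inside one $[w']$, and $TB(x,r)=B(Tx,3r)$. Iterating gives V, with $K_J=3^m$. Since $\#\mathcal F_m\le2^m=3^{m\delta}$, IV holds too.

*Failure of $(*)$.* Put $\psi(n)=3^{-D_j-k_n}$ for $n\in I_j$, and $\psi(n)=3^{-n}$ for all other $n$. Each $I_j$ contributes $1$ to $\sum\psi(n)^\delta$, so the series diverges.

Suppose that $\phi(\omega)\in A_n$ for some $n\in I_j$, and that $s=s_j(\omega)\le D_j$. Then $\phi(\omega)$ and $\phi(\sigma^n\omega)$ share their first $s+k_n$ digits. Hence $s_j(\sigma^n\omega)=s$, and $\zeta=\sigma^s\omega$ satisfies $\Phi_j(\sigma^n\zeta)|k_n=\Phi_j(\zeta)|k_n$. As $s_j$ is a stopping time, $\sigma^{s_j(\omega)}\omega$ has law $\mu$. Lemma 6 therefore gives
$$\mu\Big(\bigcup_{n\in I_j}A_n\Big)\le2\cdot2^{-j}.$$
Over the remaining $n$, the sum of $\mu(A_n)$ is finite by (2), whose proof used only (A) and (M). The first Borel–Cantelli lemma gives $\mu(R(\psi))=0$. $\blacksquare$

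## References

Numbered statements are cited from the arXiv versions.

[B] M. Boshernitzan, *Quantitative recurrence results*, Invent. Math. 113 (1993), 617–631.

[BF] S. Baker and M. Farmer, *Quantitative recurrence properties for self-conformal sets*, Proc. Amer. Math. Soc. 149 (2021), 1127–1138.

[BHV] V. Beresnevich, M. Hauke and S. Velani, *Borel–Cantelli, zero-one laws and inhomogeneous Duffin–Schaeffer*, preprint, 2024.

[CWW] Y. Chang, M. Wu and W. Wu, *Quantitative recurrence properties and homogeneous self-similar sets*, Proc. Amer. Math. Soc. 147 (2019).

[HL] Y. He and L. Liao, *Quantitative recurrence properties for piecewise expanding maps on $[0,1]^d$*, arXiv:2302.05149.

[HLSW] M. Hussain, B. Li, D. Simmons and B.-W. Wang, *Dynamical Borel–Cantelli lemma for recurrence theory*, Ergodic Theory Dynam. Systems 42 (2022); arXiv:2009.03515.

[HLV] Y. He, B. Li and S. Velani, *Shrinking targets versus recurrence: a brief survey*, arXiv:2511.02377.

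[KKP] M. Kirsebom, P. Kunde and T. Persson, *On shrinking targets and self-returning points*, arXiv:2003.01361.

[KZ] D. Kleinbock and J. Zheng, *Dynamical Borel–Cantelli lemma for recurrence under Lipschitz twists*, Nonlinearity 36 (2023); arXiv:2205.12366.

[LLSV] J. Levesley, B. Li, D. Simmons and S. Velani, *Shrinking targets versus recurrence: the quantitative theory*, arXiv:2410.22993.

[PS] T. Persson and A. Rodriguez Sponheimer, *Strong Borel–Cantelli lemmas for recurrence*, arXiv:2502.04272.
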